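# Efficient plug-in estimation with cross-validated sieves, gradient descent and boosting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider estimating a smooth summary of a regression function by plugging in a flexible fit. A fit tuned for prediction is widely thought to be too biased for this purpose, unless it is undersmoothed or corrected with an influence function. We study three standard learners tuned by ordinary $V$-fold cross-validation. For least squares series, we give a necessary and sufficient condition on the gradient of the summary under which the plug-in estimator is efficient. This answers a question raised by Qiu, Luedtke and Carone. For gradient descent with any bounded kernel and any covariate distribution, the plug-in estimator is efficient whenever the gradient and the (nonzero) regression function lie in the Hilbert space of the kernel. For boosted trees and functions of bounded variation, plug-in estimators of linear summaries are root-$n$-consistent in every dimension, with no assumption on the convergence rate of the fit. They become efficient after a slowly growing number of extra rounds. For all of these efficient estimators, the leave-one-fold-out fits also give asymptotically exact confidence intervals that require no influence function.

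## 1 Introduction

### 1.1 Motivation

Average treatment effects, means under covariate shift and variable importance measures are all summaries of a regression function. The simplest way to estimate one is to fit the regression with a flexible learner, tune the learner by cross-validation (CV), and evaluate the summary at the fit. This requires no efficiency theory, and one fit serves many summaries.

Analysts are routinely warned against doing so. An efficient plug-in estimator needs a small-bias property at the scale $n^{-1/2}$ [2, 3]. CV minimizes prediction error, and it tolerates a much larger bias in the fitted function. The usual remedies are to correct the estimator with an influence function [4, 5], or to smooth less than CV recommends. The first must be worked out for each summary. The second raises the question of how much less.

Qiu, Luedtke and Carone [1] pointed out that the matter was unresolved even for classical series estimators. Suitable deterministic numbers of terms yield efficiency, but no such guarantee was known for the number that CV selects. We settle this question for least squares series, and we show that the same phenomenon occurs for iterative machine learning methods.

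### 1.2 Existing approaches and results

Efficiency of sieve plug-in estimators with deterministic tuning was established in [6, 7] and refined in [8]. The role played below by the smoothness index $d/2$ can be anticipated from those results. They do not cover CV, which responds to the actual approximation error of the regression function and not to an upper bound on it. Deterministically tuned kernel estimators are analyzed in [9].

Several methods produce one fit that serves a class of summaries. The Highly Adaptive Lasso (HAL) and its relatives do so under conditions on the selected constraint or penalty [1, 10, 11]. Multiaccuracy boosting [12], kernel debiased plug-in estimation [13] and ridge boosting [14] add a bias-reducing stage to an initial fit.

Results with data-driven tuning generally use a rule designed for the purpose, such as a modified Lepski rule [15] or a tailored penalty [16]. The closest result that uses CV itself is Theorem 4 of [1]. It concerns a series composed with an initial fit. It assumes that, at every number of terms, the series approximates the gradient as well as it approximates that fit, up to a constant. We need no such comparison. Oracle inequalities for CV [17, 18] control prediction error, which does not by itself give the small-bias property.

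### 1.3 Contributions and organization of this article

We obtain the following results.

1. *Series estimators.* CV yields efficiency if the errors in approximating the gradient by $k$ terms, weighted by $k^{-1/2}$, are summable (Theorem 1). For every gradient that violates this condition, root-$n$-consistency fails at some arbitrarily smooth regression function (Theorem 2).

2. *Gradient descent.* Early stopping by CV yields efficiency for every gradient in the reproducing kernel Hilbert space (Theorem 3). We assume nothing about the eigenvalues of the kernel or the covariate distribution.

3. *Boosted trees.* Early stopping by CV yields root-$n$-consistency for functions of bounded variation, and a short continuation yields efficiency (Theorem 4). In contrast to the HAL-based method in [1], no bound on a variation norm has to be known or estimated.

For these learners, we also solve the main problem left for future work in [1], namely to construct confidence intervals without an influence function. We use the grouped jackknife, which Li, Ertefaie and van der Laan [19] studied for estimators known to be asymptotically linear. Our theorems supply this linearity for the leave-one-fold-out fits.

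Section 2 gives the setup. Sections 3–5 treat the three learners, and Section 6 discusses limitations. The proofs of the theorems are in the Appendix.

## 2 Problem setup and the small-bias property

We observe $n$ independent copies of $(X,Y)\sim P_0$. Let $\theta_0(x)=E[Y\mid X=x]$ and $\varepsilon=Y-\theta_0(X)$. We write $Pf=\int f\,dP$. The inner product and norm of $L^2(P_0)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $\|\cdot\|_Q$ is the norm of $L^2(Q)$. The following condition is assumed throughout.

**Condition A1** (Bounded outcome and fixed folds). $|Y|\le1$. The sample is split, independently of the data, into a fixed number $V\ge2$ of folds of equal size.

Let $P_n$, $P_v$ and $P_{-v}$ be the empirical distributions of the whole sample, of fold $v$, and of the other folds. The letter $Q$ denotes any of these. A learner trained on $Q$ produces a path of fits $f_k^Q$. We write $f_k^v$ when $Q=P_{-v}$. CV selects a minimizer $\hat k$, among the candidates $k\le K$, of

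$$\mathrm{CV}(k)=\frac1V\sum_{v}P_v(Y-f_k^v)^2 .$$

We call $f^v_{\hat k}$ the *fold fits* and $f^{P_n}_{\hat k}$ the *refit*.

We consider two kinds of summaries. A *smooth summary* is $\psi_0=\Psi(\theta_0)$, where $\Psi$ is a known map with a gradient $\dot\Psi$ such that, for $\theta$ near $\theta_0$,

$$|\Psi(\theta)-\Psi(\theta_0)-\langle\dot\Psi,\theta-\theta_0\rangle|\le C\|\theta-\theta_0\|^2 .$$

Its plug-in estimator is $\Psi(f)$, and we put $\mathrm{IF}=\dot\Psi\varepsilon$.

Call a pair $(w,\tau)$ *admissible* if $w$ is a bounded function of $x$ and the law of $\tau(X)$ has a bounded density with respect to that of $X$. An *averaged summary* is $\psi_0=P_0m(\theta_0)$, where $m(\theta)$ is a finite sum of terms $w\cdot(\theta\circ\tau)$ with admissible pairs. Its gradient is defined by $P_0m(\theta)=\langle\dot\Psi,\theta\rangle$. For a fit $f$ trained on $Q$, its plug-in estimator is $Qm(f)$. Here we put $\mathrm{IF}=\dot\Psi\varepsilon+m(\theta_0)-\psi_0$.

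By *linear summaries* we mean averaged summaries and maps $\Psi(\theta)=\langle\dot\Psi,\theta\rangle$. In all cases, $\mathrm{IF}$ is the efficient influence function under a nonparametric model [20]. An estimator is *efficient* if it equals $\psi_0+P_n\mathrm{IF}+o_p(n^{-1/2})$.

**Example 1** (Second moment of the conditional mean). If the law of $X$ is known, then $\Psi(\theta)=\|\theta\|^2$ is a smooth summary with $\dot\Psi=2\theta_0$.

**Example 2** (Average treatment effect). Let $X=(A,W)$ with $A$ binary. Suppose that $\pi(W)=P_0(A=1\mid W)$ is bounded away from zero and one. Then $m(\theta)=\theta(1,W)-\theta(0,W)$ defines an averaged summary, with $\dot\Psi=A/\pi(W)-(1-A)/\{1-\pi(W)\}$.

Let $\mathcal G$ be a space of bounded functions. A fit $f$ trained on $Q$ has the *small-bias property on* $\mathcal G$ if

$$Q[g(Y-f)]=o_p(n^{-1/2})\quad\text{for every }g\in\mathcal G,\tag{S1}$$

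$$(Q-P_0)[w\cdot(f-\theta_0)\circ\tau]=o_p(n^{-1/2})\quad\text{for every admissible }(w,\tau).\tag{S2}$$

**Lemma 1** (From small bias to inference). *Let $\dot\Psi\in\mathcal G$, and let $f$ have the small-bias property on $\mathcal G$. Suppose that the summary is linear or that $\|f-\theta_0\|=o_p(n^{-1/4})$. Then the plug-in estimator equals $\psi_0+Q\,\mathrm{IF}+o_p(n^{-1/2})$.*

*If this applies to fits trained on $P_{-1},\dots,P_{-V}$, with plug-in estimators $\hat\psi_1,\dots,\hat\psi_V$, then their mean $\hat\psi$ is efficient. If also $P_0\mathrm{IF}^2>0$, then the interval*

$$\hat\psi\pm t_{V-1,\,1-\alpha/2}\Big\{\frac{V-1}{V}\sum_v(\hat\psi_v-\hat\psi)^2\Big\}^{1/2}\tag{1}$$

*has coverage tending to $1-\alpha$.*

*Proof.* With $u=f-\theta_0$, the expansion follows from the identities

$$\langle\dot\Psi,u\rangle=Q[\dot\Psi\varepsilon]-Q[\dot\Psi(Y-f)]-(Q-P_0)[\dot\Psi u],$$

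$$Qm(f)-\psi_0=(Q-P_0)m(\theta_0)+\langle\dot\Psi,u\rangle+(Q-P_0)m(u).$$

The $P_{-v}$ average to $P_n$, and $P_{-v}-P_n=-(P_v-P_n)/(V-1)$. Hence the studentized error of $\hat\psi$ is asymptotically the Student statistic of the $V$ independent, asymptotically normal variables $P_v\mathrm{IF}$. ∎

For a smooth summary, plugging the average of the fold fits into $\Psi$ gives the same expansion as $\hat\psi$.

We also want the fits to predict well. We say that they have the *oracle property with remainder* $\gamma_n$ if their $L^2(P_0)$ errors are $O_p(\rho_n+\gamma_n)$ whenever $\max_v\|f^v_{k_n}-\theta_0\|=O_p(\rho_n)$ for deterministic candidates $k_n$.

The idea behind our proofs is visible in the identities

$$\mathrm{CV}(k)=\frac1V\sum_vP_{-v}(Y-f_k^v)^2+\frac1V\sum_v(P_v-P_{-v})(Y-f_k^v)^2,\qquad\sum_v(P_v-P_{-v})=0 .$$

Thus CV is a penalized training risk, as has been noted before [21]. If (S1) fails, then moving further along the path lowers the training risk. We compare this gain with the change in the penalty.

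## 3 Series estimators

### 3.1 Efficiency with a CV-selected number of terms

Let $\Theta_k=\mathrm{Span}\{p_1,\dots,p_k\}$, and let $f_k^Q$ be the least squares fit in $\Theta_k$, for $1\le k\le K$. The fits depend only on the spans, so we may take the $p_i$ to be orthonormal in $L^2(P_0)$. Let $\pi_k$ be the orthogonal projection onto $\Theta_k$, and define

$$\mathcal G_S=\Big\{g\in L^2(P_0):\ \sum_{k\ge1}k^{-1/2}\|g-\pi_kg\|<\infty\Big\}.$$

**Condition B1** (Bounded leverage). $\sum_{i\le k}p_i(x)^2\le C_0k$ for all $x$ and $k$.

**Condition B2** (Range of candidates). $K\ge\sqrt n$ and $K=o(n/\log n)$.

**Condition B3** (Nonparametric truth). $\theta_0\in\mathcal G_S$, and $\theta_0$ belongs to no $\Theta_k$.

Suppose that $X$ has a density on $[0,1]^d$ that is bounded above and away from zero. Then Condition B1 holds for trigonometric and wavelet bases. For the trigonometric basis and for sufficiently regular wavelets, $\mathcal G_S$ is the Besov space $B^{d/2}_{2,1}$, periodic in the trigonometric case. This space contains every Sobolev space of order greater than $d/2$.

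**Theorem 1** (Efficiency of the CV-based series estimator). *Under Conditions B1–B3, the fold fits and the refit have the small-bias property on $\mathcal G_S$. They converge at rate $o_p(n^{-1/4})$ and have the oracle property with remainder $n^{-1/2}\log n$.*

*Consequently, for every smooth or averaged summary with $\dot\Psi\in\mathcal G_S$, both $\hat\psi$ and the plug-in estimator based on the refit are efficient, and the conclusion of Lemma 1 about the interval (1) holds.*

No lower bound on the approximation error of $\theta_0$ is assumed, so $\hat k$ may diverge arbitrarily slowly. The gradient may be far rougher than $\theta_0$.

### 3.2 Necessity of the condition on the gradient

**Theorem 2** (Failure outside $\mathcal G_S$). *Assume Conditions B1–B2. Let $g$ belong to the closed span of the $p_i$ but not to $\mathcal G_S$. Then there is a $\theta_0$ satisfying Condition B3 for which the following holds. If $Y=\theta_0(X)\pm\frac12$ with a fair sign independent of $X$, then neither $\hat\psi$ nor the plug-in estimator based on the refit is root-$n$-consistent for $\langle g,\theta_0\rangle$.*

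*Moreover, $\|\theta_0-\pi_k\theta_0\|$ can be made to decrease faster than any given positive sequence.*

Thus, for a complete basis, CV is efficient for $\langle g,\theta_0\rangle$ at all distributions satisfying Condition B3 if and only if $g\in\mathcal G_S$. Additional smoothness of $\theta_0$ does not enlarge this class.

## 4 Gradient descent

### 4.1 Brief review

Let $\mathcal H$ be a separable reproducing kernel Hilbert space with measurable kernel $\kappa$, and let $\phi(x)=\kappa(x,\cdot)$. Gradient descent with step size $\nu$ is given by

$$f_0^Q=0,\qquad f_{k+1}^Q=f_k^Q+\nu\,Q[(Y-f_k^Q)\phi].$$

This is a form of $L^2$ boosting [22]. It includes training the last layer of a network on fixed features, and training a linearized network. Its prediction error under CV is studied in [18].

### 4.2 Efficiency with a CV-selected stopping time

**Condition C1** (Bounded kernel). $\kappa(x,x)\le1$ for all $x$, the step size $\nu\in(0,1)$ is fixed, and the candidates are $0\le k\le n$.

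**Condition C2** (Nonzero truth). $\theta_0\in\mathcal H$ and $\|\theta_0\|>0$.

**Theorem 3** (Efficiency of CV-based early stopping). *Under Conditions C1–C2, the fold fits and the refit have the small-bias property on $\mathcal H$. The fold fits converge at rate $o_p(n^{-1/4})$ and have the oracle property with remainder $n^{-1/2}\log n$.*

*Consequently, for every smooth or averaged summary with $\dot\Psi\in\mathcal H$, the estimator $\hat\psi$ is efficient and the conclusion of Lemma 1 about the interval (1) holds. If the summary is linear, the plug-in estimator based on the refit is also efficient.*

**Remark 1.** Summing over the folds matters. Take $\kappa\equiv1$, a positive constant $\theta_0$, and nondegenerate noise. Then $f_k=\{1-(1-\nu)^k\}\bar Y_{\rm train}$. A single validation set selects the fit closest to $\bar Y_{\rm val}$. When $\bar Y_{\rm val}<\bar Y_{\rm train}$, this leaves a mean training residual of exact order $n^{-1/2}$, so (S1) fails. In $V$-fold CV, these first-order fluctuations cancel.

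**Remark 2.** The theorem concerns early stopping, and we claim nothing for penalization. A kernel ridge fit with penalty $\lambda$ satisfies $Q[g(Y-f)]=\lambda\langle g,f\rangle_{\mathcal H}$. Our argument does not force CV to select $\lambda=o_p(n^{-1/2})$.

## 5 Boosted trees

### 5.1 Brief review

Let $X\in\mathbb R^d$. A tree partitions $\mathbb R^d$ into boxes by recursive splits of the form $\{x_i<a\}$, $\{x_i\ge a\}$, and takes a constant value $h_B$ on each leaf $B$. We consider gradient boosting [23] with penalized leaf values, as in [24]. Starting from $f_0^Q=0$, each round finds a tree $h$ with at most $J$ leaves that minimizes

$$Q(Y-f_k^Q-h)^2+\lambda\sum_Bh_B^2,$$

and sets $f_{k+1}^Q=f_k^Q+\nu h$. Ties are broken using only the training data.

Let $\mathcal G_T$ consist of the functions $\int1_B\,d\mu(B)$, where $\mu$ is a finite signed measure on the possible leaves of such trees. If $J\ge d+1$, this space contains every càdlàg function on a bounded box with finite variation norm [25]. That is the class used by HAL, and it includes discontinuous functions.

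### 5.2 Results for a CV-selected number of rounds

**Condition D1** (Bounded variation). $\theta_0\in\mathcal G_T$.

**Condition D2** (Algorithm settings). $J\ge2$, $\lambda>0$ and $\nu\in(0,1/200]$ are fixed. The candidates are $0\le k\le K=\lceil n^{2/3}\rceil$.

**Condition D3** (Extra rounds). The integers $q_n\le n^{1/4}$ grow faster than every power of $\log n$.

**Theorem 4** (Root-$n$-consistency and efficiency of boosting). *Under Conditions D1–D3, the following statements hold for every distribution of $X$.*

*(a) The fold fits $f^v_{\hat k}$ satisfy (S2), and they satisfy (S1) on $\mathcal G_T$ with $O_p$ in place of $o_p$. Hence $\hat\psi$ is root-$n$-consistent for every linear summary with $\dot\Psi\in\mathcal G_T$.*

*(b) The fits $f^v_{\hat k+q_n}$ have the small-bias property on $\mathcal G_T$. With these fits, $\hat\psi$ is efficient for every such summary, and the conclusion of Lemma 1 about the interval (1) holds.*

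*(c) Both sets of fits have the oracle property with remainder $n^{-1/3}$. If some deterministic sequence of candidates has error $o_p(n^{-1/4})$, then (a) and (b) extend to all smooth summaries with $\dot\Psi\in\mathcal G_T$.*

In Example 2 with $J\ge d+1$, it suffices that the two outcome regressions and the two inverse propensity scores are càdlàg with finite variation norm.

Parts (a) and (b) assume neither a convergence rate nor an empirical process condition. This matters because greedy algorithms can converge slowly [26], and the variation norms of their iterates are not known to stay bounded. We show that the error decreases just fast enough to offset the growth of the norm. For this we adapt an inequality of Konyagin and Temlyakov [27] and Sil'nichenko [28] to noisy data.

**Remark 3.** In Table 2 of [1], the coverage obtained with CV-tuned boosting stays between 0.86 and 0.90 as $n$ grows from 500 to 20000. A bias of exact order $n^{-1/2}$, which part (a) permits, would produce this pattern. Their implementation differs from the algorithm analyzed here.

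## 6 Discussion

Each of the three learners has a natural function space. When the regression function and the gradient lie in that space, CV does all or nearly all of the work usually assigned to undersmoothing or targeting. The fits keep their adaptive prediction rates and come with confidence intervals. Theorem 2 shows that, for series, the space cannot be enlarged.

Our results have limits. They concern squared-error loss and bounded outcomes, and they hold at each fixed $P_0$ rather than uniformly over a model. The interval (1) has $V-1$ degrees of freedom, so it is somewhat longer on average than a Wald interval with known variance. We report no simulations.

Theorem 4 assumes an exact tree search, a small learning rate and a leaf penalty that does not vanish with $n$. We have not determined whether its extra rounds can be omitted. Networks that learn their features are not covered, and they are the most important remaining case.

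## Appendix: Lemmas and technical proofs

Throughout, $\delta=n^{-1/2}$ and $u_k=f_k^Q-\theta_0$. We drop the superscript $Q$ when it is clear, and a superscript $v$ means $Q=P_{-v}$. Constants $C$ may change from line to line and do not depend on $n$ or $k$. "With high probability" means with probability tending to one. Suprema over uncountable classes are understood in outer probability [29].

### A.1 An oracle inequality

The following is a version of the standard oracle inequality for CV [17].

**Lemma 2.** *Let $K\le n$ and $\Gamma_n\ge1$. Suppose that, with high probability, $P_0[(u_k^v)^21\{|u_k^v|>\Gamma_n\}]\le1/n$ for all $k$ and $v$. Then the fold fits have the oracle property with remainder $\Gamma_n\delta\sqrt{\log n}$.*

*The hypothesis holds with $\Gamma_n=C\sqrt{\log n}$ if $u_k^v(x)=s_k(x)+\sum_ia_{ki}(x)\varepsilon_i$, where $s_k$ and $a_{ki}$ depend only on the covariates, $\sup_{k,x}|s_k(x)|=O_p(1)$, and $\sup_{k,x}\sum_ia_{ki}(x)^2$ is at most a constant with high probability.*

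*Proof.* We have

$$\mathrm{CV}(k)=P_n\varepsilon^2+\frac1V\sum_v\big\{\|u_k^v\|_{P_v}^2-2P_v[\varepsilon u_k^v]\big\}.$$

Condition on the training data and the validation covariates. Hoeffding's inequality and a union bound show that, with high probability, $|P_v[\varepsilon u_k^v]|\le C\|u_k^v\|_{P_v}\delta\sqrt{\log n}$ for all $k$ and $v$. Since $\mathrm{CV}(\hat k)\le\mathrm{CV}(k_n)$,

$$\sum_v\|u^v_{\hat k}\|_{P_v}^2\le3\sum_v\|u^v_{k_n}\|_{P_v}^2+C\delta^2\log n=O_p(\rho_n^2+\delta^2\log n).$$

Bernstein's inequality and a union bound similarly give

$$P_0\min\{(u_k^v)^2,\Gamma_n^2\}\le2\|u_k^v\|_{P_v}^2+C\Gamma_n^2\delta^2\log n$$

for all $k$ and $v$. This proves the first claim.

For the second, work on an event of high probability that depends only on the covariates. On it, Hoeffding's inequality bounds the conditional mean of $u_k^v(x)^21\{|u_k^v(x)|>\Gamma_n\}$ by $n^{-3}$, uniformly in $k$ and $x$. Integrate over $x$, sum over $k$, and apply Markov's inequality. ∎

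### A.2 Series estimators

Let $p^k=(p_1,\dots,p_k)$, and write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms. By the matrix Chernoff inequality [30] and Condition B1, the eigenvalues of $Q[p^K(p^K)^\top]$ lie in $[1/2,2]$ except with probability at most $2Ke^{-n/(CK)}$. By Condition B2, we may therefore assume that

$$\tfrac12\|f\|^2\le\|f\|_Q^2\le2\|f\|^2\quad\text{for all }f\in\Theta_K\text{ and all }Q.\tag{2}$$

Let $g_{[j]}$ be the projection of $g$ onto the span of $\{p_i:2^j\le i<2^{j+1}\}$. A function $g$ in the closed span of the $p_i$ satisfies

$$\|g_{[j]}\|\le\|g-\pi_{2^j-1}g\|\le\sum_{l\ge j}\|g_{[l]}\|.$$

Hence it belongs to $\mathcal G_S$ exactly when $\|g\|_S:=\sum_{j\ge0}2^{j/2}\|g_{[j]}\|$ is finite. In that case $\|g-\pi_kg\|=o(k^{-1/2})$.

For $g\in\mathcal G_S$, put $a_j=2^{j/2}\|g_{[j]}\|$. Let $\phi_g(x)\in\ell^2$ have coordinates $a_j^{1/2}2^{-j/2}p_i(x)$ for $2^j\le i<2^{j+1}$. Then

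$$|\phi_g|^2\le2C_0\|g\|_S,\qquad g=b\cdot\phi_g\ \text{ for a vector } b \text{ with }\ |b|^2=\|g\|_S.\tag{3}$$

Keeping the first $k$ coordinates of $b$ gives $\pi_kg$, and keeping the rest gives $g-\pi_kg$. In particular, these functions are uniformly bounded.

**Lemma 3** (Maximal inequality). *Let $(1,\tau)$ be admissible, and let $Z$ be a function of $(X,Y)$ with values in the unit ball of a separable Hilbert space. Put*

$$W_k=\frac nk\,\big|(Q-P_0)[(p^k\circ\tau)\otimes Z]\big|^2 .$$

*Then $\mathrm{Var}(W_k)\le C/k$ for $k\le2n$, and $E\max_{k\le n}W_k\le C$. The constant does not depend on $Z$.*

*Proof.* The centered summands have squared norm at most $Ck$, so $EW_k\le C$. Their covariance operator has norm at most $C$ and trace at most $Ck$. Its squared Hilbert–Schmidt norm is therefore at most $Ck$. Expanding the square into diagonal and off-diagonal terms gives

$$\mathrm{Var}(W_k)\le C(n/k)^2(k^2/n^3+k/n^2)\le C/k.$$

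Since $kW_k$ is nondecreasing, it suffices to bound the maximum over powers of two up to $2n$. Along these the variances are summable. ∎

**Proof of Theorem 1.** Put $r_k=\theta_0-\pi_k\theta_0$ and $d_k=f_k^Q-\pi_k\theta_0$. Thus $d_k$ is the $L^2(Q)$-projection of $\varepsilon+r_k$ onto $\Theta_k$, and $u_k=d_k-r_k$. Both $p^k\varepsilon$ and $p^kr_k$ have mean zero. By Lemma 3, (2) and (3), there is an $M=O_p(1)$ with $M\ge1$ such that, for all $k\le K$ and all $Q$,

$$|Q[p^k\varepsilon]|+|Q[p^kr_k]|\le M\delta\sqrt k,\qquad\|d_k\|\le2M\delta\sqrt k.\tag{4}$$

**Step 1: the omitted signal is small at every resolution.** We have

$$\mathrm{CV}(k)=P_n(\varepsilon+r_k)^2+\frac1V\sum_v\big\{\|d_k^v\|_{P_v}^2-2P_v[(\varepsilon+r_k)d_k^v]\big\}.\tag{5}$$

The second term is at most $CM^2\delta^2k$ in absolute value. For $k\le l\le K$,

$$P_n(\varepsilon+r_k)^2-P_n(\varepsilon+r_l)^2=\|r_k-r_l\|_{P_n}^2+2P_n[(\varepsilon+r_l)(r_k-r_l)].\tag{6}$$

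Since $r_k-r_l\in\Theta_l$, this is at least $\frac12\|r_k-r_l\|^2-2M\delta\sqrt l\,\|r_k-r_l\|$. The inequality $\mathrm{CV}(\hat k)\le\mathrm{CV}(l)$ now yields

$$\|r_{\hat k}-r_l\|\le CM\delta\sqrt l\tag{7}$$

for $\hat k\le l\le K$. The bound extends to all $l>K$, because $\|r_K\|\le CK^{-1/2}\le C\delta\sqrt K$.

For any fixed $k_0$, Condition B3 provides an $l>k_0$ with $r_{k_0}\ne r_l$. Hence (7) implies that $\hat k\to\infty$ in probability. Applying (7) on each dyadic block gives, for $g\in\mathcal G_S$,

$$|\langle g,r_{\hat k}\rangle|\le CM\delta\sum_{j:\,2^{j+1}>\hat k}2^{j/2}\|g_{[j]}\|=o_p(\delta).\tag{8}$$

**Step 2: a remainder bound.** Let $\eta_k\in\mathbb R^k$ depend only on the covariates, with $\max_{k\le K}|\eta_k|/\sqrt k=O_p(\delta)$. Identify $d_k$ with its coefficient vector. We claim that

$$\eta_{\hat k}\cdot d_{\hat k}=o_p(\delta).\tag{9}$$

Write $d_k=d_k^r+d_k^\varepsilon$ for the projections of $r_k$ and $\varepsilon$. By (2) and Markov's inequality for $\|r_K\|_Q^2$, uniformly in $k$,

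$$\|d_k^r\|\le\sqrt2\,\big(\|r_k-r_K\|_Q+\|r_K\|_Q\big)\le O_p(1)\|r_k\|.$$

This part therefore contributes $O_p(\delta)\,\hat k^{1/2}\|r_{\hat k}\|=o_p(\delta)$.

Given the covariates, $\eta_k\cdot d_k^\varepsilon$ is a weighted sum of the errors, with squared weights summing to at most $C\delta^2|\eta_k|^2$. By Hoeffding's inequality, its largest absolute value over $k$ is $O_p(\delta^2\sqrt{K\log n})=o_p(\delta)$. This proves (9).

**Step 3: the small-bias property.** Put $g_k^\perp=g-\pi_kg$. The normal equations give

$$Q[g(Y-f_k)]=\langle g,r_k\rangle+(Q-P_0)[g_k^\perp(\varepsilon+r_k)]-(Q-P_0)[g_k^\perp d_k].$$

At $k=\hat k$, each term is $o_p(\delta)$:

- The first is covered by (8).
- For the second, use (3). The mean $(Q-P_0)[\phi_g\otimes(\varepsilon,\phi_{\theta_0})]$ is $O_p(\delta)$, and the tail of $b$ tends to zero.
- The third is covered by (9) with $\eta_k=(Q-P_0)[p^kg_k^\perp]$. Lemma 3 and (3) give the required bound on $\eta_k$.

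This proves (S1). Likewise, $(Q-P_0)[w\cdot r_{\hat k}\circ\tau]=o_p(\delta)$ by (3), and $(Q-P_0)[w\cdot d_{\hat k}\circ\tau]=o_p(\delta)$ by (9). This proves (S2).

**Step 4: rates.** Lemma 2 applies with $s_k=d_k^r-r_k$. Indeed, $\|d_k^r\|_\infty\le\sqrt{C_0k}\,\|d_k^r\|=O_p(1)$ uniformly in $k$, and the squared weights sum to at most $Ck/n$.

Since $k\|r_k\|^2\to0$, there are $k_n=o(\sqrt n)$ with $\|r_{k_n}\|^2=o(\delta)$. By (4), these candidates have error $o_p(n^{-1/4})$. Hence so do the fold fits.

Finally, $P_n[p^k(\varepsilon+r_k)]$ is the average of the corresponding vectors for the $P_{-v}$. By (2), $\|d_k^{P_n}\|\le4\max_v\|d_k^v\|$. As $\|u_k\|^2=\|d_k\|^2+\|r_k\|^2$, the refit inherits both rate statements. Lemma 1 completes the proof. ∎

**Proof of Theorem 2.** In this proof, constants do not depend on $\theta_0$ or $k_0$. We first show that CV ignores a signal that is small at every resolution. Suppose that

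$$\|\theta_0\|_S\le c,\qquad\|r_{k_0}-r_k\|\le c\,\delta\sqrt k\quad\text{for all }k\ge k_0,\tag{10}$$

where $c$ is a small constant. By (3), $|\theta_0|\le1/2$ if $c$ is small enough.

For a large constant $C_1$ and all large $k_1$ and $n$, there is an event of probability at least $1/2$ on which (2) holds and, for all $k\le K$, $Q$ and $v$,

$$|Q[p^k\varepsilon]|\le C_1\delta\sqrt k,\qquad|Q[p^kr_k]|\le C_1c\,\delta\sqrt k,$$

$$|P_v[\varepsilon d_k^v]|\le C_1\delta\|d_k^v\|_{P_v}\sqrt{\log(1+k)},\qquad|P_{-v}[p^k\varepsilon]|\ge\tfrac14\delta\sqrt k\ \text{ if }k\ge k_1 .$$

The first two bounds follow from Lemma 3 and (3). The third follows from Hoeffding's inequality and a union bound. For the fourth, note that $E|P_{-v}[p^k\varepsilon]|^2\ge k/(4n)$. Apply Chebyshev's inequality at powers of two, using the variance bound in Lemma 3, and then use monotonicity in $k$.

If $c\le1/(8C_1)$, then on this event $\|d_k^v\|_{P_v}^2\ge\delta^2k/512$ for $k\ge k_1$. By (5), (6) and (10), for $k\ge\max(k_0,k_1)$,

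$$n\{\mathrm{CV}(k)-\mathrm{CV}(k_0)\}\ge\frac{k}{512}-C\big\{ck+\sqrt{k\log(1+k)}+k_0\big\}.$$

Fix $c$ small, and then choose $k_1=k_1(k_0)\ge k_0$ large. The right side is then positive for all $k\ge k_1$, so $\hat k\le k_1$ on the event.

We now construct $\theta_0=\sum_{i\ge1}s_i$ recursively. Given $s_1,\dots,s_{i-1}$, choose $k_0$ such that they lie in $\Theta_{k_0}$, and let $k_1=k_1(k_0)$. Since $\|g\|_S=\infty$, there is a finite set $I_i$ of indices $j$, each with $2^j>k_1$ and $g_{[j]}\ne0$, such that $\sum_{j\in I_i}2^{j/2}\|g_{[j]}\|\ge i\sqrt{k_1}$. Put

$$s_i=\frac{c}{4\sqrt{n_i}}\sum_{j\in I_i}2^{j/2}\frac{g_{[j]}}{\|g_{[j]}\|}.$$

Here $n_0=1$, and $n_i>n_{i-1}$ is a multiple of $V$ so large that $\|s_i\|_S\le c\,2^{-i-2}n_{i-1}^{-1/2}$.

Then $\theta_0$ satisfies Condition B3. It also satisfies (10) at sample size $n_i$, with the $k_0$ of stage $i$. Each nonzero coefficient of $\theta_0$ has the sign of the corresponding coefficient of $g$. Therefore, with probability at least $1/2$,

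$$\langle g,r_{\hat k}\rangle\ge\langle g,s_i\rangle\ge\frac{ci}{4}\sqrt{k_1/n_i},\qquad|\langle g,d_{\hat k}\rangle|\le C\|g\|\sqrt{k_1/n_i}\ \text{ for all }Q.$$

On these events, $\sqrt{n_i}\,\langle g,u_{\hat k}\rangle\to-\infty$ for all fold fits and the refit simultaneously. Enlarging the $n_i$ makes $\|r_k\|$ decrease as fast as desired. ∎

### A.3 Gradient descent

**Proof of Theorem 3.** Put $T=P_0[\phi\otimes\phi]$, $T_Q=Q[\phi\otimes\phi]$ and $\xi_Q=Q[\varepsilon\phi]$. Then $\operatorname{tr}T\le1$, and $\xi_Q$ and $T_Q-T$ are $O_p(\delta)$ in norm. Almost surely, $\phi(X)$ and $\phi(\tau(X))$ are orthogonal to $\ker T$. We may therefore assume that $T$ is injective.

Let $S=I-\nu T$ and $S_Q=I-\nu T_Q$. By induction,

$$u_k=-S_Q^k\theta_0+\nu\sum_{i<k}S_Q^i\xi_Q,\qquad G_k:=Q[(Y-f_k)\phi]=\xi_Q-T_Qu_k=S_Q^k(T_Q\theta_0+\xi_Q).\tag{11}$$

Property (S1) follows once we show that $\|G_{\hat k}\|_{\mathcal H}=o_p(\delta)$.

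We repeatedly use the following fact:

$$z_n\text{ tight in }\mathcal H\ \text{ and }\ k_n\to\infty\text{ in probability}\quad\Longrightarrow\quad\|S_Q^{k_n}z_n\|_{\mathcal H}=o_p(1).\tag{12}$$

To see this, note that $\|S_Q^kz\|_{\mathcal H}$ is nonincreasing in $k$. For fixed $k$, $S_Q^k\to S^k$ in operator norm in probability. Finally, $S^k\to0$ strongly, and hence uniformly on compact sets.

By the central limit theorem in $\mathcal H$, (12) applies to $\sqrt n\,\xi_Q$. Splitting the sum at $n^{1/4}$ gives

$$\sum_{i\le\sqrt n}\|S_Q^i\xi_Q\|_{\mathcal H}=o_p(1).\tag{13}$$

**Step 1: late gradients hardly depend on the training sample.** Let $h_k(x)=x(1-\nu x)^k$ and $\bar G_k=h_k(T)\theta_0$. We claim that

$$\|G_{k_n}-\bar G_{k_n}\|_{\mathcal H}=o_p(\delta)\quad\text{whenever }k_n\to\infty\text{ in probability}.\tag{14}$$

On $[0,1]$ we have $|h_k'|\le1$ and $0\le h_k\le1/(\nu k)$. Also, $h_k'\to0$ uniformly on sets bounded away from zero. Therefore

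$$D_k(\mu)=\sup_{l\ge k}\ \sup_{x\in[0,1]\setminus\{\mu\}}\frac{|h_l(x)-h_l(\mu)|}{|x-\mu|}$$

is at most one and tends to zero for every $\mu\in(0,1]$.

Let $(\mu_j,e_j)$ be the eigenpairs of $T$. For $l\ge k$, the spectral theorem for $T_Q$ gives

$$\|\{h_l(T_Q)-h_l(T)\}e_j\|_{\mathcal H}\le D_k(\mu_j)\,\|(T_Q-T)e_j\|_{\mathcal H}.$$

Since $E\|(T_Q-T)e_j\|_{\mathcal H}^2\le V\mu_j/n$, we obtain

$$nE\sup_{l\ge k}\|h_l(T_Q)-h_l(T)\|_{\rm HS}^2\le V\sum_jD_k(\mu_j)^2\mu_j .$$

The right side tends to zero as $k\to\infty$, by dominated convergence. Together with (11) and (12), this proves (14).

**Step 2: the selected gradient is small.** We have $\|\bar G_k\|_{\mathcal H}\le Ck^{-1}\|S^{\lfloor k/2\rfloor}\theta_0\|_{\mathcal H}=o(1/k)$. Hence (14) settles the case $\hat k>\sqrt n$. In the rest of this step, we work on the event $\hat k\le\sqrt n$. Write $G^v=G^v_{\hat k}$ and

$$\zeta_v=(P_v-P_{-v})[(Y-f^v_{\hat k})\phi]=(\xi_{P_v}-\xi_{P_{-v}})-(T_{P_v}-T_{P_{-v}})u^v_{\hat k}.$$

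One further step lowers the validation risk of fold $v$ by

$$2\nu\langle G^v+\zeta_v,G^v\rangle_{\mathcal H}-\nu^2\|G^v\|_{P_v}^2 .$$

Since $\|G^v\|_{P_v}\le\|G^v\|_{\mathcal H}$ and $\mathrm{CV}(\hat k)\le\mathrm{CV}(\hat k+1)$,

$$\sum_v\|G^v\|_{\mathcal H}^2\le-2\sum_v\langle\zeta_v,G^v\rangle_{\mathcal H}.\tag{15}$$

By (11) and (13), $\|u^v_{\hat k}\|_{\mathcal H}=O_p(1)$. Thus $\zeta_v=O_p(\delta)$, and (15) gives $G^v=O_p(\delta)$. For fixed $k$, however, $G_k^v$ converges in probability to $\bar G_k$, which is nonzero by Conditions C1–C2. It follows that $\hat k\to\infty$ in probability.

Now (11)–(13) give $\|u^v_{\hat k}\|_{\mathcal H}=o_p(1)$. The terms $\xi_{P_v}-\xi_{P_{-v}}$ sum to zero, so $\sum_v\zeta_v=o_p(\delta)$. By (14), $G^v=\bar G_{\hat k}+o_p(\delta)$, and so $\bar G_{\hat k}=O_p(\delta)$. Consequently,

$$\sum_v\langle\zeta_v,G^v\rangle_{\mathcal H}=\Big\langle\sum_v\zeta_v,\bar G_{\hat k}\Big\rangle_{\mathcal H}+o_p(\delta^2)=o_p(\delta^2).$$

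By (15), $G^v=o_p(\delta)$. Applying (14) again transfers this bound to $\bar G_{\hat k}$, and then to the refit.

**Step 3: property (S2).** Let $\eta=(Q-P_0)[w\cdot\phi\circ\tau]$. It depends only on the covariates, and $\sqrt n\,\eta$ is tight. We must bound $\langle\eta,u_{\hat k}\rangle_{\mathcal H}$.

The first term of $u_{\hat k}$ in (11) contributes $o_p(\delta)$, by (12). The second contributes at most $\sum_{i<n}|Q[\varepsilon\,S_Q^i\eta]|$. Given the covariates, this sum has mean at most

$$C\delta\sum_{i<n}\|T_Q^{1/2}S_Q^i\eta\|_{\mathcal H}\le C\delta\sum_{i<n}(i+1)^{-1/2}\|S_Q^{\lfloor i/2\rfloor}\eta\|_{\mathcal H}.$$

Splitting the last sum at $\sqrt n$ and using (12) shows that this bound is $o_p(\delta)$.

**Step 4: rates.** Lemma 2 applies with $s_k=-S_Q^k\theta_0$. Indeed, the squared weights sum to at most

$$\frac Vn\,\Big\|T_Q^{1/2}\,\nu\sum_{i<k}S_Q^i\phi(x)\Big\|_{\mathcal H}^2\le\frac{Vk}{n}\le V.$$

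At $k=\lfloor\sqrt n\rfloor$, we have $\|u_k\|_{\mathcal H}=o_p(1)$ and $Tu_k=\xi_Q-G_k-(T_Q-T)u_k=O_p(\delta)$. Thus $\|u_k\|^2=\langle u_k,Tu_k\rangle_{\mathcal H}=o_p(\delta)$. Lemmas 2 and 1 complete the proof. ∎

### A.4 Boosted trees

Let $\mathcal R$ consist of the functions $\int1_B\,d\mu(B)$, where $\mu$ is a signed measure on axis-parallel boxes with total variation at most one. This class is bounded by one and closed under products. In this subsection, $\ell$ denotes a fixed power of $\log n$ that may change from line to line.

**Lemma 4** (Empirical process bounds). *Let $(w,\tau)$ be admissible, or let $w=\varepsilon$ and let $\tau$ be the identity. Then $\sup_{f\in\mathcal R}|(Q-P_0)[w\cdot f\circ\tau]|=O_p(\delta)$. Moreover, with high probability, for all $t>0$, all $f\in t\mathcal R$ and any two of the empirical distributions $Q$ and $Q'$,*

$$\|f\|\le2\|f\|_Q+\ell t\delta^{2/3},\qquad|(Q'-P_0)[w\cdot f\circ\tau]|\le\ell\delta\big\{(t\|f\|_Q)^{1/2}+t\delta^{1/3}\big\}.$$

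*Proof.* The first claim holds because boxes form a Vapnik–Chervonenkis class. For the others, take $t=1$.

Fix the sample points and $a\in(0,1]$, and replace each coordinate by its rank. On the sample, every box is a disjoint union of at most $\ell$ dyadic boxes. There are polynomially many dyadic boxes, and they fall into at most $\ell$ families of disjoint sets. Hence at most $\ell/a$ of them have $Q$-mass greater than $a$. Let $\Pi$ be the $L^2(Q)$-projection onto the span of the indicators of these heavy boxes.

Write $f=\Pi f+(I-\Pi)f$. For independent Rademacher signs $s$,

$$E\sup_{f\in\mathcal R,\ \|f\|_Q\le a}|Q[sf]|\le a\delta\sqrt{\ell/a}+\ell\,E\max_B\big|Q[s(I-\Pi)1_B]\big|\le\ell\delta\sqrt a,$$

where the maximum is over dyadic boxes of mass at most $a$.

Let $\omega(a)=E\sup\{|(Q-P_0)f|:f\in\mathcal R,\ \|f\|\le a\}$. If $f$ belongs to this class, then so does $f^2$. Symmetrization and Jensen's inequality therefore give $\omega(a)\le\ell\delta\{a^2+\omega(a)\}^{1/4}$. It follows that

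$$\omega(a)\le\ell\delta(\sqrt a+\delta^{1/3}).$$

The same argument applies to the points $\tau(X_i)$, because $\|f\circ\tau\|\le C\|f\|$. The contraction principle allows the bounded multiplier $w$.

Apply Markov's inequality at the $O(\log n)$ dyadic values of $a$ in $[\delta^{2/3}/2,1]$. With high probability,

$$|(Q'-P_0)[w\cdot f\circ\tau]|\le\ell\delta(\|f\|^{1/2}+\delta^{1/3})\quad\text{for all }f\in\mathcal R.$$

Applied to $f^2$, this gives $\|f\|^2\le2\|f\|_Q^2+\ell\delta^{4/3}$ by Young's inequality. Both claims follow. ∎

We next rewrite the algorithm. Let $\mathcal D$ be the set of trees with at most $J$ leaves and $\|h\|_Q^2+\lambda\sum_Bh_B^2\le1$. Then $\mathcal D\subset C\mathcal R$. Define the seminorm $|z|_*=\max_{h\in\mathcal D}Q[hz]$. Each $g\in\mathcal G_T$ satisfies $|Q[gz]|\le C_g|z|_*$ for a deterministic constant $C_g$.

Optimizing the scale of the tree shows that a boosting round takes the form

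$$f_{k+1}=f_k+\nu c_kh_k,\qquad h_k\in\mathcal D,\qquad c_k=Q[h_k(Y-f_k)]=|Y-f_k|_* .$$

Thus (S1) follows from $c_k=o_p(\delta)$. The training risk $R_k=Q(Y-f_k)^2$ satisfies $R_k-R_{k+1}\ge\nu c_k^2$, and $c_k\le R_k^{1/2}\le1$. Put

$$t_k=\max(1,C_{\theta_0})+\nu\sum_{i<k}c_i,\qquad a_k=\|u_k\|_Q^2,\qquad\eta=\max(\delta,|\varepsilon|_*)=O_p(\delta).$$

Then $u_k\in Ct_k\mathcal R$ and $|Q[u_kz]|\le t_k|z|_*$. In particular,

$$a_k\le t_k(c_k+\eta).\tag{16}$$

**Lemma 5** (Length of the early path). *Let $k_*$ be the first $k$ with $c_k\le1000\eta$. Then $t_{k_*}\le C\delta^{-1/3.1}$.*

*Proof.* The index $k_*$ is finite because $\sum c_k^2<\infty$. For $k<k_*$, we have $|u_k|_*\le1.001c_k$ and $Q[h_ku_k]\le-0.999c_k$. Put $b_k=1.001c_kt_k/a_k$, so that $b_k\ge1$. Expanding the square gives

$$a_{k+1}\le a_k-1.993\,c_k(t_{k+1}-t_k)\le a_k(t_k/t_{k+1})^{1.99b_k}.\tag{17}$$

Following [27, 28], we show that $b_k$ cannot remain close to one. Let $j<k<k_*$ and $x=t_k/t_j-1$. Then

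$$1.001c_kt_j\ge Q[u_ku_j]\ge a_j-1.001c_j(t_k-t_j)=a_j(1-b_jx).$$

With (17), this gives $b_k\ge(1+x)^{2.99}(1-b_jx)$.

Call round $j$ *slow* if $b_j<1.1$. The function $(1+x)^{2.99}(1-1.1x)$ is log-concave on $[0.1,0.5]$ and exceeds $1.1$ at both endpoints. Hence, if $j$ is slow, no round with $t_k\in[1.1t_j,1.5t_j]$ is slow. Also, $t_{k+1}\le1.005t_k$. On the scale of $\log t$, slow rounds therefore occur in clusters of length at most $\log1.11$, whose starting points are at least $\log1.5$ apart.

For $k\le k_*$, put $\Lambda=\log(t_k/t_0)$. Slow rounds account for at most $0.26\Lambda+0.11$ of this length. By (17),

$$a_k\le a_0\exp\big[-1.99\{1.1\Lambda-0.1(0.26\Lambda+0.11)\}\big]\le Ct_k^{-2.1}.$$

The first inequality in (17) also gives $a_k\ge\delta(t_{k_*}-t_k)$. If $t_{k_*}<4t_0$, there is nothing to prove. Otherwise, choose $k$ with $t_k\in[t_{k_*}/4,t_{k_*}/2]$. The two bounds on $a_k$ give $\delta t_{k_*}^{3.1}\le C$. ∎

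The next lemma uses the device for last iterates of subgradient methods from [31].

**Lemma 6** (Last iterate). *For $j\le k$ and $N=k-j+1$,*

$$\|f_{k+1}-f_j\|_Q^2\le2c_j(t_{k+1}-t_j),\qquad c_k^2\le(eN)^\nu\,\frac1N\sum_{i=j}^kc_i^2 .$$

*Proof.* Since $Q[h_i(f_i-f_j)]\le c_j-c_i$, expanding the squares gives

$$0\le\|f_{k+1}-f_j\|_Q^2\le\nu\sum_{i=j}^kc_i\{2c_j-(2-\nu)c_i\}.$$

This proves the first claim. Let $A_j$ be the mean of $c_j^2,\dots,c_k^2$. The same display and the Cauchy–Schwarz inequality give $c_j^2\ge(1-\nu)A_j$. Hence $A_{j+1}\le\{1+\nu/(k-j)\}A_j$ for $j<k$. Iterating proves the second claim. ∎

**Proof of Theorem 4.** Put $\beta=0.01$, so that $1/3.1<1/3-\beta$. Recall that $K$ is of order $\delta^{-4/3}$. By Lemma 5, $k_*\le t_{k_*}/(\nu\delta)=o(K)$. The inequalities below hold with high probability, simultaneously for all folds and all indicated rounds.

**Step 1: length of the whole path.** For $k_*\le k\le2K+1$, let $\Delta R_k=R_{k_*}-R_k$. We have $R_k=Q\varepsilon^2-2Q[\varepsilon u_k]+a_k$. By (16), Lemmas 4–5 and Young's inequality,

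$$\Delta R_k\le C\eta t_{k_*}+\ell\delta\big(t_k^{1/2}a_k^{1/4}+t_k\delta^{1/3}\big)-a_k\le\delta^{2/3+\beta}+\ell\delta^{4/3}t_k .$$

The Cauchy–Schwarz inequality gives

$$(t_k-t_{k_*})^2\le k\,\Delta R_k\le C\delta^{\beta-2/3}+\ell t_k .$$

Consequently,

$$t_k\le C\delta^{\beta/2-1/3},\qquad\Delta R_k\le2\delta^{2/3+\beta}.\tag{18}$$

By monotonicity, the bound on $t_k$ also holds for $k<k_*$.

**Step 2: empirical process terms.** Let $k\le2K$, and let $z=u_k$ or $z=hu_k$ with $h\in\mathcal D$. Then $z\in Ct_k\mathcal R$ and $\|z\|_Q^2\le Ca_k$. Lemma 4, (16) and (18) give

$$|(Q'-P_0)[w\cdot z\circ\tau]|\le\ell\delta\big\{t_k^{3/4}(c_k+\eta)^{1/4}+t_k\delta^{1/3}\big\}\le\delta^{\beta/3}(c_k+\eta).\tag{19}$$

Thus (S2) holds at any random round $k\le2K$ with $c_k=O_p(\delta)$.

**Step 3: late rounds.** For $K/2\le k\le2K$, apply Lemma 6 with $j=k_*$. By (18) and $\nu\le1/200$,

$$c_k^2\le CK^{\nu-1}\Delta R_{k+1}\le C\delta^{2+\beta-4\nu/3}=o(\delta^2).$$

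This proves (a) and (b) on the event $\hat k>K/2$.

**Step 4: rounds selected earlier.** Suppose that $\hat k\le K/2$. For $N\in\{1,q_n+1\}$, put

$$z_v=f^v_{\hat k+N}-f^v_{\hat k},\qquad\bar c_N=\max_v\Big\{\frac1N\sum_{i=\hat k}^{\hat k+N-1}(c_i^v)^2\Big\}^{1/2},\qquad L=\nu N\bar c_N .$$

We may assume that $L>0$. Each $z_v$ combines elements of the corresponding set $\mathcal D$ with total weight at most $L$. Over these $N$ rounds, the sum of the training risks falls by at least $L\bar c_N$. Since $\mathrm{CV}(\hat k)\le\mathrm{CV}(\hat k+N)$,

$$L\bar c_N\le\sum_v(P_{-v}-P_v)\big[2\varepsilon z_v-2u^v_{\hat k}z_v-z_v^2\big].$$

Bound the second term by (19), and the third by the first claim of Lemma 4. This gives

$$\bar c_N\le\frac2L\sum_v\big|(P_{-v}-P_v)[\varepsilon z_v]\big|+C\delta^{\beta/3}\{\bar c_1+O_p(\delta)\}+O_p(N\delta)\,\bar c_N.\tag{20}$$

The last term can be absorbed into the left side, because $N\delta\to0$.

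For $N=1$, the first term on the right of (20) is $O_p(\delta)$. Hence $\bar c_1=O_p(\delta)$. With Step 2 and the identities in the proof of Lemma 1, this proves (a).

For $N=q_n+1$, Lemma 6 gives $\|z_v\|_{P_{-v}}^2\le2L\bar c_1$. By Lemma 4, the first term on the right of (20) is then at most

$$\ell\delta\{\delta/(N\bar c_N)\}^{1/4}+\ell\delta^{4/3}.$$

Solving for $\bar c_N$ yields

$$\bar c_N\le\ell\delta N^{-1/5}+O_p(\delta^{1+\beta/3}).$$

By Lemma 6, $c^v_{\hat k+q_n}\le CN^{\nu/2}\bar c_N$. This is $o_p(\delta)$, because Condition D3 gives $\ell N^{\nu/2-1/5}\to0$ and $N^{\nu/2}\le C\delta^{-\nu/4}$, where $\nu/4<\beta/3$. With Step 2 and Lemma 1, this proves (b).

**Step 5: prediction error.** By (18), Lemma 2 applies with $\Gamma_n=C\delta^{\beta/2-1/3}$. Its remainder is $o(n^{-1/3})$.

Steps 3 and 4 show that $c_{\hat k}=O_p(\delta)$ and $t_{\hat k+q_n}-t_{\hat k}=O_p(q_n\delta)$ in every fold. Lemmas 6 and 4 then give

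$$\|f^v_{\hat k+q_n}-f^v_{\hat k}\|=O_p(\delta\sqrt{q_n})=o_p(n^{-1/3}).$$

This proves the oracle property for both sets of fits. The extension to smooth summaries follows as in Lemma 1. ∎
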